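\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}
\newtheorem*{VL}{Volume Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[Typical failure of the large deviation principle]{Typical failure of the large deviation principle in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the level-2 Large Deviation Principle for diffeomorphisms, with the initial point distributed according to volume. On every closed manifold of dimension at least two we find an open set of families in which a generic family violates the principle at every parameter. These maps satisfy Axiom~A, so they obey the law of large numbers. We also locate the obstruction: a $C^1$-generic Axiom~A diffeomorphism without cycles satisfies the principle if and only if it is structurally stable.
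\end{abstract}

\maketitle

\section{Introduction}

Choose a point of a closed manifold at random, and record the empirical mean of its first $n$ iterates under a diffeomorphism. The \emph{Large Deviation Principle} (LDP) asserts that the laws of these random measures have exponential asymptotics governed by a single function. In a neighborhood of a hyperbolic attractor this is a classical result of Takahashi \cite{Tak84}, Orey \& Pelikan \cite{OP89}, Kifer \cite{Kif90} and Young \cite{You90}.

In dimension one, hyperbolicity turned out to be unnecessary. Chung, Rivera-Letelier \& Takahasi \cite{CRT19} proved the LDP for all topologically exact interval maps with H\"older derivative and non-flat critical points, including maps without a physical measure. Takahasi \& Tsujii \cite{TT19} proved it for all $S$-unimodal maps with a non-flat critical point, and constructed an exceptional bimodal map for which it fails. These results suggest that the LDP might be a general law of smooth dynamics, valid for typical systems and more basic than the law of large numbers.

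We show that this is false from dimension two on. It is false for typical systems in the sense of Baire and in the sense of Kolmogorov, and it is already false among uniformly hyperbolic systems.

\subsection{Statement of results}
Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge2$, and $|A|$ is the normalized volume of $A\subset M$. Let $\cM$ be the space of Borel probability measures on $M$ with the weak* topology, and put $\delta^n_{f,x}=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$. We say that $f$ \emph{satisfies the LDP} if there is a lower semi-continuous function $I\colon\cM\to[0,\infty]$ such that
\begin{align*}
\liminf_{n\to\infty}\frac1n\log|\{x\colon\delta^n_{f,x}\in\mathcal G\}|&\ge-\inf_{\mathcal G}I&&\text{for every open }\mathcal G\subset\cM,\\
\limsup_{n\to\infty}\frac1n\log|\{x\colon\delta^n_{f,x}\in\mathcal K\}|&\le-\inf_{\mathcal K}I&&\text{for every closed }\mathcal K\subset\cM.
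\end{align*}
This property does not depend on the metric. We call $f$ \emph{hyperbolic} if it satisfies Axiom~A and has no cycles. This is a $C^1$-open condition.

Given integers $k,r\ge1$, put $\I=[-1,1]^k$. A \emph{$C^r$ family} is a family $(f_a)_{a\in\I}$ of $C^\infty$ diffeomorphisms of $M$ for which all derivatives $\partial_a^i\partial_x^jf_a(x)$ with $|i|\le r$ exist and are continuous. With the topology of uniform convergence of each of these derivatives, the $C^r$ families form a Baire space.

\begin{mainthm}
Suppose that $d\ge3$ and $k,r\ge1$ are arbitrary, or that $d=2$ and $k=r=1$. Then there are a nonempty open set $\cU$ of $C^r$ families of hyperbolic diffeomorphisms of $M$ and a residual subset $\mathcal R$ of $\cU$ with the following property. For every $(f_a)\in\mathcal R$ and \emph{every} $a\in\I$, the map $f_a$ does not satisfy the LDP.
\end{mainthm}

A property is \emph{typical in the sense of Kolmogorov} if it holds at almost every parameter of a generic family, see \cite{Ber17}. Thus in $\cU$ it is the failure of the LDP that is typical. By \cite{BR75}, for each of these maps the empirical means of almost every point converge to one of finitely many physical measures. If $d\ge3$, almost every orbit simply converges to an attracting fixed point.

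The next two theorems identify the obstruction. Let $f$ be hyperbolic, with chain recurrent set $\Omega$. For basic sets $\Lambda,\Lambda'$ write $\Lambda\preceq\Lambda'$ if there are arbitrarily fine pseudo-orbits from $\Lambda$ to $\Lambda'$. This is a partial order. An invariant measure is \emph{admissible} if the basic sets that it charges are totally ordered. Let $\psi\colon M\to\R$ be a continuous extension of the function $\log|\det Df|_{E^u}|$ on $\Omega$, and let $h(\mu)$ denote the entropy.

Recall that \emph{strong transversality} means that $W^s(x)$ and $W^u(x)$ are transverse at every $x\in M$. Together with Axiom~A it is equivalent to $C^1$ structural stability \cite{Rob76,Man88}, and it excludes cycles.

\begin{thmA}
Every $C^1$ diffeomorphism satisfying Axiom~A and strong transversality satisfies the LDP on the whole of $M$, with
\[
I(\mu)=\begin{cases}\int\psi\,d\mu-h(\mu)&\text{if $\mu$ is invariant and admissible,}\\ \infty&\text{otherwise.}\end{cases}
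\]
\end{thmA}

\begin{thmB}
Suppose that $r=1$, or that $d=2$ and $1\le r\le\infty$. Then a generic hyperbolic $C^r$ diffeomorphism satisfies the LDP if and only if it satisfies strong transversality.
\end{thmB}

\begin{cor}
For every $d\ge2$ and every $1\le r\le\infty$, there is a nonempty open set of hyperbolic $C^r$ diffeomorphisms of $M$ in which the LDP holds only on a meager subset.
\end{cor}

\subsection{Further comments}
The mechanism is the following. An orbit that stays near a saddle $P$ for a time of order $n$ leaves it exponentially close to $W^u(P)$. If $W^u(P)$ meets the stable manifold of another saddle $Q$ non-transversally, then a long stay near $Q$ becomes exponentially more likely than usual. We arrange that such a coincidence is present at infinitely many time scales and absent at infinitely many others.

Several ingredients come from earlier work. The counterexample in \cite{TT19}, a non-transitive map with a non-recurrent critical point, is the closest predecessor. An anomalous escape rate for a non-hyperbolic surface diffeomorphism was found by Baladi, Bonatti \& Schmitt \cite{BBS99}. That transversality can fail robustly under Axiom~A is due to Smale \cite{Sma66} and Williams \cite{Wil70}. To hold a coincidence fixed while the parameter moves, in dimension $d\ge3$, we use Berger's parablenders \cite{Ber16,Ber17}. We treat them as blenders \cite{BD96} in a space of jets, as in \cite{BCP17}. The use of covectors in Sect.~\ref{s:volume} goes back to Ma\~n\'e \cite{Man77}.

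The results have three limitations. First, we do not obtain an open set of diffeomorphisms violating the LDP. Second, we say nothing against prevalence of the LDP in the sense of \cite{HSY92}; by Lemma~\ref{l:average}, the coincidences that we use have probability zero under suitable random perturbations. Third, we do not treat families that are $C^\infty$ in the parameter. For the coexistence of infinitely many sinks that case was settled only recently \cite{Inf26}.

The $C^1$ density of hyperbolic diffeomorphisms of surfaces has been announced in \cite{Ann26}. We do not use it. If it is confirmed, Theorem~B describes all $C^1$-generic surface diffeomorphisms.

\subsection{Outline of the paper}
In Sect.~\ref{s:volume} we compute the volume of Bowen balls along orbits that may pass from one basic set to another. Theorem~A follows in Sect.~\ref{s:A}. In Sect.~\ref{s:transitions} we bound the volume of the orbits that follow first $P$ and then $Q$. The upper bound holds on average over perturbations, and the lower bound holds in the presence of a coincidence. The gap between the two gives Theorem~B in Sect.~\ref{s:generic}, and the Main Theorem and the Corollary in Sect.~\ref{s:families}.

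\subsection{Notation and standard facts}
We metrize $\cM$ by the Kantorovich distance, denoted by $\dist$. Put
\begin{gather*}
S^g_n\psi=\sum_{j=0}^{n-1}\psi\circ g^j,\\
B_n(g,x,\rho)=\{y\colon\dist(g^j(x),g^j(y))\le\rho\text{ for }0\le j\le n\}.
\end{gather*}
For a hyperbolic periodic orbit $P$, let $\delta_P$ be its invariant probability, $\chi(P)$ the sum of its positive Lyapunov exponents, and $P_g$ its continuation for a nearby map $g$. A \emph{trapping region} is a compact set $U$ with $f(U)\subset\interior U$. The symbol $\cV$ always denotes a $C^1$ neighborhood of $f$.

We use the following facts about a hyperbolic diffeomorphism $f$, see for example \cite{Shu87}.
\begin{itemize}
\item[(F1)] For each basic set $\Lambda$ there are trapping regions $U'\subset U$, with $U'$ possibly empty, such that $\Lambda$ is the maximal invariant set of $U\setminus\interior U'$ and lies in its interior.
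\item[(F2)] If $\Lambda\preceq\Lambda'$ and $\Lambda\ne\Lambda'$, then some trapping region contains $\Lambda'$ and is disjoint from $\Lambda$.
\item[(F3)] Given a neighborhood $O$ of $\Omega$, the number of visits of an orbit of $g$ to $M\setminus O$ is bounded, uniformly for $g$ near $f$.
\item[(F4)] In a $C^r$ family near $f$, compact pieces of the stable and unstable manifolds of points of a basic set depend continuously on the point and on the family. So do their derivatives in space, and up to order $r$ in the parameter. If the family is $C^\infty$, then derivatives of each order exist and are bounded uniformly in the point.
\end{itemize}
Fact (F4) comes from the implicit function theorem in a space of sequences, compare \cite[Proposition~1.6]{Ber16}.

\section{The Volume Lemma}\label{s:volume}

The following extends the volume lemma of Bowen \& Ruelle \cite{BR75}.

\begin{VL}
Let $f$ be a hyperbolic $C^1$ diffeomorphism and $K$ a compact set. Assume that $W^s(x)$ and $W^u(x)$ are transverse at each point $x$ of $K_\infty=\bigcap_{j\in\mathbb Z}f^j(K)$. For every $\ve>0$ there are $\rho_0>0$ and $\cV$ with the following property. For each $\rho\in(0,\rho_0)$ there is $C>0$ such that, if $g\in\cV$ and $x,g(x),\dots,g^n(x)\in K$, then
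\[
C^{-1}e^{-\ve n}\le|B_n(g,x,\rho)|\exp(S^g_n\psi(x))\le Ce^{\ve n}.
\]
\end{VL}

\begin{proof}
Put $x_j=g^j(x)$ and $A_j=Dg(x_j)$. Consider the linear map
\[
\cL\colon\bigoplus_{j=0}^nT_{x_j}M\to\bigoplus_{j=1}^nT_{x_j}M,\qquad(\cL v)_j=v_j-A_{j-1}v_{j-1},
\]
between Euclidean spaces.

\smallskip\noindent\emph{Step 1: the spectrum of $\cL\cL^*$ lies in $[\gamma^2,\gamma^{-2}]$, for a uniform $\gamma>0$.}
Let $T$ denote the action of $f$ on covectors. Suppose that a covector $\xi$ at a point $y\in K_\infty$ has a bounded orbit. If $v$ is tangent to $W^s(y)$, then $\xi(v)=(T^j\xi)(Df^jv)\to0$ as $j\to\infty$. Likewise $\xi$ vanishes on $T_yW^u(y)$, so $\xi=0$.

By compactness there is $N_0$ such that $\max_{|j|\le N_0}|T^j\xi|>2|\xi|$ for all $\xi\neq0$ over $K_\infty$. Hence $\max_{|j|\le N}|T^j\xi|$ grows exponentially with $N$, and it is attained within $N_0$ of an endpoint. So for some $N$,
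\[
\max\{|T^N\xi|,|T^{-N}\xi|\}>4|\xi|.
\]
By compactness again, there is $N'\ge N$ such that this inequality holds for every $g$ near $f$, at each point whose iterates of order $|j|\le N'$ lie in $K$.

Now let $\xi=(\xi_1,\dots,\xi_n)$, and set $\xi_j=0$ for the other indices. Then $e=\cL^*\xi$ is given by $e_j=\xi_j-A_j^*\xi_{j+1}$ for $0\le j\le n$. We obtain
\[
|\xi_j|\le\tfrac14(|\xi_{j-N}|+|\xi_{j+N}|)+C\sum_{|i-j|\le N'}|e_i|.
\]
Indeed, for $N'\le j\le n-N'$ this follows from the previous inequality. For the other indices it follows by solving the recursion from $\xi_0=0$ or from $\xi_{n+1}=0$. Taking $\ell^2$ norms gives $\|\xi\|\le C'\|\cL^*\xi\|$. As $\cL$ is uniformly bounded, the claim follows.

\smallskip\noindent\emph{Step 2: the determinant.}
The columns of $\cL$ corresponding to $v_1,\dots,v_n$ form a unipotent matrix. So Sylvester's identity gives
\begin{equation}\label{e:det}
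\det\cL\cL^*=\det\sum_{j=0}^n(Dg^j(x))^*Dg^j(x)=:e^{2a_n(g,x)}.
\end{equation}
The matrix $\cL\cL^*$ is block tridiagonal. For a segment of length $n+m$, deleting two off-diagonal blocks turns it into the direct sum of the matrices of the two subsegments. This is a change of rank at most $2d$, so Step~1 yields
\[
a_{n+m}(g,x)=a_n(g,x)+a_m(g,g^n(x))+O(1).
\]

At a point of $\Omega$, the form $\sum_{j\le N}|Df^jv|^2$ is uniformly comparable to $|v^s|^2+|Df^Nv^u|^2$. Thus $a_N(f,\cdot)=S_N^f\psi+O(1)$ on $\Omega$, with a constant independent of $N$. For fixed $N$, this estimate extends to a neighborhood of $\Omega$ and to all $g$ near $f$. Cut the orbit into blocks of a large length $N$. By (F3), all but a bounded number of them start in that neighborhood. Therefore
\begin{equation}\label{e:an}
|a_n(g,x)-S_n^g\psi(x)|\le\ve n/4+C.
\end{equation}

\smallskip\noindent\emph{Step 3: the volume.}
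Let $G_j$ be the expression of $g$ in the exponential charts at $x_j$ and $x_{j+1}$. On the convex set $\{\max_j|v_j|\le\rho\}$ define $\mathcal F(v)_j=v_j-G_{j-1}(v_{j-1})$, and let $Z$ be the zero set of $\mathcal F$. We have $\|D\mathcal F-\cL\|\le\theta$, where $\theta$ is as small as we wish if $\rho_0$ and $\cV$ are small.

The projection $v\mapsto v_0$ identifies $Z$ with $B_n(g,x,\rho)$. By the area formula, and by \eqref{e:det} applied to $D\mathcal F$, the volume of this Bowen ball is comparable to
\[
\int_Z\det(D\mathcal F\,D\mathcal F^*)^{-1/2}\,d\mathcal H^d.
\]
By Step~1 the integrand equals $\exp(-a_n(g,x)+O(\theta n))$.

It remains to estimate $\mathcal H^d(Z)$. For $v,v'\in Z$ we have $\|\cL(v-v')\|\le\theta\|v-v'\|$. So the orthogonal projection of $Z$ to the $d$-dimensional space $\ker\cL$ is bi-Lipschitz with constant $2$. Its image lies in the ball of radius $\rho\sqrt{n+1}$. The image also contains every $u\in\ker\cL$ with $\|u\|\le\rho/2$, because
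\[
w\mapsto w-\cL^*(\cL\cL^*)^{-1}\mathcal F(u+w)
\]
is a contraction of the ball of radius $\rho/2$ in $(\ker\cL)^\perp$. Hence $C^{-1}\le\mathcal H^d(Z)\le C(n+1)^{d/2}$. Together with \eqref{e:an}, this proves the lemma.
\end{proof}

\section{Large deviations under strong transversality}\label{s:A}

In this section we prove Theorem~A. The Volume Lemma applies with $K=M$. The admissible measures form a closed set, and the entropy is upper semi-continuous because $f|_\Omega$ is expansive. So $I$ is lower semi-continuous.

\subsection{The lower bound}
Let $\mu$ be admissible, let $\mathcal G$ be a neighborhood of $\mu$, and let $\ve>0$. We may assume that $\int\psi\,d\nu<\int\psi\,d\mu+\ve$ for all $\nu\in\mathcal G$. By the ergodic decomposition, there is a finite convex combination $\sum\alpha_i\nu_i\in\mathcal G$ of ergodic measures with $\sum\alpha_ih(\nu_i)>h(\mu)-\ve$, in which each $\nu_i$ is carried by a basic set $\Lambda_i$ charged by $\mu$. Number them so that $\Lambda_1\preceq\Lambda_2\preceq\cdots$.

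Fix a small $\rho>0$, and put $m_i=\lfloor\alpha_in\rfloor$. For large $n$, Katok's entropy formula \cite[Theorem~1.1]{Kat80} gives an $(m_i,4\rho)$-separated subset of $\Lambda_i$ with at least $e^{m_i(h(\nu_i)-\ve)}$ points, whose empirical means at time $m_i$ are as close to $\nu_i$ as we wish.

Axiom~A and strong transversality imply shadowing on all of $M$ \cite{Rob77}: there is $\eta>0$ such that each $\eta$-pseudo-orbit is $\rho$-shadowed by an orbit. Any point of $\Lambda_i$ is joined to any point of $\Lambda_{i+1}$ by an $\eta$-pseudo-orbit of bounded length. Choose one orbit segment from each separated set, join these segments in order, and shadow the result.

After losing a constant factor in the number of choices, we may assume that the lengths of the joining pieces do not depend on the choice. Let $n'=n+O(1)$ be the total length. The balls $B_{n'}(f,y,\rho)$ around the shadowing points $y$ are pairwise disjoint. If $\rho$ is small and $n$ is large, they are contained in $\{x\colon\delta^n_{f,x}\in\mathcal G\}$. By the Volume Lemma, their union has volume at least $C^{-1}\exp(-n(I(\mu)+4\ve))$.

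\subsection{The upper bound}
Since $\cM$ is compact, it suffices to treat a small closed ball $\mathcal K$ around an arbitrary $\mu\in\cM$. Put $E_n=\{x\colon\delta^n_{f,x}\in\mathcal K\}$.

If $\mu$ is not invariant, then $E_n$ is empty for large $n$. The same is true if $\mu$ charges two incomparable basic sets, since no orbit visits small neighborhoods of both.

Suppose that $\mu$ is admissible, and let $Y_n$ be a maximal $(n+1,\rho)$-separated subset of $E_n$. The proof of the variational principle \cite[Theorem~8.6]{Wal82} gives an invariant measure $\nu$ with $h(\nu)\ge\limsup\frac1n\log\#Y_n$ that is a limit of averages of the measures $\delta^n_{f,y}$, $y\in Y_n$. As $\mathcal K$ is convex, $\nu\in\mathcal K$. So $h(\nu)\le h(\mu)+\ve$ if $\mathcal K$ is small. The balls $B_n(f,y,\rho)$, $y\in Y_n$, cover $E_n$, and the Volume Lemma gives
\[
\limsup_{n\to\infty}\frac1n\log|E_n|\le-I(\mu)+3\ve.
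\]
This completes the proof of Theorem~A. \qed

\section{Transitions between periodic orbits}\label{s:transitions}

In this section $f$ is hyperbolic, and no transversality is assumed. We fix a trapping region $U$, a periodic orbit $Q\subset U$, and a periodic orbit $P$ disjoint from $U$ that is not a source. Choose $\Gamma>\max\{1,\|Df\|\}$, and choose $\kappa>0$ smaller than the absolute value of each negative exponent of $P$. Finally choose $\alpha\in(0,1)$ with
\begin{equation}\label{e:alpha}
\alpha\kappa>(1-\alpha)\log\Gamma,
\end{equation}
and put
\[
\mu=\alpha\delta_P+(1-\alpha)\delta_Q,\qquad\beta=\alpha\chi(P)+(1-\alpha)\chi(Q).
\]
Define
\begin{align*}
V_n(g,\zeta)&=|\{x\colon\dist(\delta^n_{g,x},\mu)<\zeta\}|,\\
\overline V_n(g,\zeta)&=|\{x\colon\dist(\delta^n_{g,x},\mu)\le\zeta\}|.
\end{align*}
The first quantity is lower semi-continuous in $g$, and the second is upper semi-continuous.

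\subsection{An upper bound on average}

\begin{lemma}\label{l:periodic}
Let $R$ be a periodic orbit of $f$. For every $\ve>0$ there are $\zeta,C>0$ and $\cV$ such that, for $g\in\cV$ and $m\ge1$,
\[
|\{x\colon\dist(\delta^m_{g,x},\delta_R)<\zeta\}|\le Ce^{-m(\chi(R)-\ve)}.
\]
\end{lemma}

\begin{proof}
Let $K=U_1\setminus\interior U_2$ be given by (F1) for the basic set containing $R$. Apply the Volume Lemma to $K$, and fix $\rho$. Take a finite partition of $M$ into sets of diameter at most $\rho$, in which each point of $R$ is interior to its own piece. Call these pieces \emph{special}. We take them inside $K$, and so small that for $g$ near $f$ the image of each special piece meets only one special piece.

Given $\theta>0$, let $\zeta$ be small. If $\dist(\delta^m_{g,x},\delta_R)<\zeta$, then at most $\theta m$ of the first $m$ iterates of $x$ lie outside the special pieces, and $S^g_m\psi(x)\ge m(\chi(R)-\ve)$. For small $\theta$ these points have at most $Ce^{\ve m}$ itineraries.

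The times at which an orbit of $g$ lies in $K$ form an interval. For our points it contains $[j,j+m']$, where $j=\lceil\theta m\rceil$ and $m'=m-1-2j$. So the points with a given itinerary are sent by $g^j$ into one Bowen ball of length $m'$ to which the Volume Lemma applies. This ball has volume at most $C\exp(-m(\chi(R)-O(\ve+\theta)))$, and $g^{-j}$ multiplies volumes by at most $Ce^{O(\theta)m}$. Since $\ve$ and $\theta$ are arbitrarily small, the lemma follows.
\end{proof}

A random perturbation at the entrance of $U$ makes the two parts of an orbit essentially independent.

\begin{lemma}\label{l:average}
For every $\ve>0$ there are $\zeta,C>0$, a neighborhood $\cV$, a Euclidean ball $\mathbb B$ centered at $0$, and a smooth family $(\Phi_t)_{t\in\mathbb B}$ of diffeomorphisms supported in $\interior U$, with $\Phi_0=\mathrm{id}$, such that
\[
\int_{\mathbb B}\overline V_n(g\circ\Phi_t,\zeta)\,dt\le Ce^{-n(\beta-\ve)}\qquad\text{for all }g\in\cV\text{ and }n\ge1.
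\]
\end{lemma}

\begin{proof}
Put $E=U\setminus\interior f^2(U)$ and $U_3=f^3(U)$. A point $y\in E$ is not periodic, and one of $y$, $f(y)$ lies in the open set $\interior U\setminus U_3$. Take a small ball in this open set that contains that point and no other point among $y,\dots,f^3(y)$. Take $d$ smooth vector fields supported in the ball that span the tangent space at that point.

By compactness of $E$, we can let $\Phi_t$ be a composition of the flows of finitely many such fields, in such a way that $t\mapsto(f\circ\Phi_t)^4(y)$ is a submersion at $t=0$ for every $y\in E$. Write $g_t=g\circ\Phi_t$. If $\mathbb B$ and $\cV$ are small, then for all $g\in\cV$, all $y\in E$ and all measurable $B\subset M$,
\begin{equation}\label{e:density}
\operatorname{Leb}\{t\in\mathbb B\colon g_t^4(y)\in B\}\le C|B|.
\end{equation}
We may also assume that $f^2(U)\subset g(U)\subset U$, $g(U_3)\subset U_3$ and $g_t^4(U)\subset U_3$.

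Let $\zeta'$ be given by Lemma~\ref{l:periodic} for both $P$ and $Q$, with $\ve/3$ in place of $\ve$. Put
\[
A_m=\{x\colon\dist(\delta^m_{g,x},\delta_P)<\zeta'\},\qquad A'_m=\{x\colon\dist(\delta^m_{g,x},\delta_Q)<\zeta'\}.
\]
These sets do not depend on $t$.

Suppose that $\dist(\delta^n_{g_t,x},\mu)\le\zeta$, with $\zeta$ small and $n$ large, and let $m$ be the time at which the $g_t$-orbit of $x$ enters $U$. Up to time $m$, and from time $m+4$ on, this orbit follows $g$. Since $\mu(\partial U)=0$, the restrictions of $\delta^n_{g_t,x}$ to $M\setminus U$ and to $U$ are close to those of $\mu$. Hence $m/n$ is as close to $\alpha$ as we wish, and
\[
x\in A_m,\qquad g^m(x)\in E,\qquad g_t^4(g^m(x))\in A'_{n-m-4}.
\]
By Fubini's theorem and \eqref{e:density}, the integral in the statement is at most $C\sum_m|A_m|\,|A'_{n-m-4}|$, where the sum runs over these values of $m$. Lemma~\ref{l:periodic} concludes the proof.
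\end{proof}

\subsection{A lower bound along a connection}
Let $g$ be near $f$ and let $b>0$. We say that $g$ has a \emph{connection of cost $b$} if there is a compact disc $\Delta\subset W^u(P_g)$ of full dimension with the following property. For each neighborhood $O$ of $Q_g$ there is $j_0$ such that, for all large $m$, the set
\[
\Delta_m=\{y\in\Delta\colon g^j(y)\in O\text{ for }j_0\le j\le m\}
\]
has measure at least $e^{-bm}$ in $\Delta$. Denote by $\chi_{\max}$ and $\chi_{\min}$ the largest and the smallest positive exponent of $Q_g$.

\begin{lemma}\label{l:cost}
The map $g$ has a connection of cost $b$ in each of the following cases.
\begin{enumerate}
\item[(i)] $W^u(P_g)$ is one-dimensional and meets $W^s(Q_g)$, and $b>\chi_{\max}$.
\item[(ii)] $d=2$, $g$ is $C^2$, the curves $W^u(P_g)$ and $W^s(Q_g)$ have a tangency, and $b>\chi(Q_g)/2$.
\item[(iii)] $g$ is affine in charts around the points of $Q_g$; in one of these charts an open piece of $W^u(P_g)$ is flat and meets $W^s_{\mathrm{loc}}(Q_g)$ non-transversally; and $b>\chi(Q_g)-\chi_{\min}$.
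\end{enumerate}
\end{lemma}

\begin{proof}
Let $b'>\chi_{\max}$. A point at distance $O(e^{-b'm})$ from a fixed compact piece of $W^s(Q_g)$ stays in $O$ from a bounded time until time $m$. In (i) and (ii), take the arc of length $e^{-bm}$ around the intersection point. Its points are at distance $O(e^{-bm})$ and $O(e^{-2bm})$, respectively, from such a piece.

In (iii), let $A$ be the unstable part of the return map, and let $p$ be the period. The projection of the flat piece to the unstable space spans a proper subspace $H$. The set of $w\in H$ for which $|A^{\lceil m/p\rceil}w|$ is less than a given constant has measure at least
\[
C^{-1}\|\wedge^{\dim H}A^{\lceil m/p\rceil}\|^{-1}\ge e^{-m(\chi(Q_g)-\chi_{\min})-o(m)}.
\]
The stable coordinates are contracted, so the claim follows.
\end{proof}

\begin{lemma}\label{l:lower}
Suppose that $g$ is near $f$ and has a connection of cost $b$. Then, for every neighborhood $\mathcal G$ of $\alpha\delta_{P_g}+(1-\alpha)\delta_{Q_g}$,
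\[
\liminf_{n\to\infty}\frac1n\log|\{x\colon\delta^n_{g,x}\in\mathcal G\}|\ge-\alpha\chi(P_g)-(1-\alpha)b.
\]
\end{lemma}

\begin{proof}
Let $\ve>0$ and $O$ be small, and put $\ell=\lfloor\alpha n\rfloor$ and $m=n-\ell$. Let $p\in P_g$ be the point with $\Delta\subset W^u(g^\ell(p))$. In a chart, foliate a small neighborhood of $p$ by discs parallel to $E^u(p)$.

By the inclination lemma, the image of each of these discs under $g^\ell$ contains a disc that is $C^1$ close to $\Delta$ and is a graph over $\Delta$ of height $O(e^{-\kappa\ell})$. The corresponding orbit segments stay near $P_g$ except for a bounded number of iterates, and the Jacobian of $g^\ell$ along the disc is at most $Ce^{\ell(\chi(P_g)+\ve)}$. By Fubini's theorem, the points that land over $\Delta_m$ have volume at least $C^{-1}e^{-\ell(\chi(P_g)+\ve)-bm}$.

During the next $m$ iterates each of these points stays within $O(e^{-\kappa\ell}\Gamma^m)$ of the orbit of a point of $\Delta_m$. This distance tends to $0$ by \eqref{e:alpha}. So their empirical means at time $n$ lie in $\mathcal G$.
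\end{proof}

\subsection{The gap between the bounds}

\begin{prop}\label{p:gap}
Let $0<b<\chi(Q)$, and put $c=\frac14(1-\alpha)(\chi(Q)-b)$. There are $\zeta,C>0$, a neighborhood $\cV$, and a family $(\Phi_t)_{t\in\mathbb B}$ as in Lemma~\ref{l:average} such that the following holds. Call a time $n$ \emph{high} for $g$ if $V_n(g,\zeta)>e^{-n(\beta-3c)}$, and \emph{low} for $g$ if $\overline V_n(g,2\zeta)<e^{-n(\beta-2c)}$.
\begin{enumerate}
\item[(a)] If $g\in\cV$ has a connection of cost $b$, then all large times are high for $g$.
\item[(b)] For $g\in\cV$ and $n\ge1$, the set of $t\in\mathbb B$ with $\overline V_n(g\circ\Phi_t,3\zeta)\ge e^{-n(\beta-2c)}$ has measure at most $Ce^{-cn}$.
\item[(c)] A map with infinitely many high times and infinitely many low times does not satisfy the LDP.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:average} with $\ve=c$, and call the resulting radius $3\zeta$. Then (b) is Markov's inequality. Since $\alpha\chi(P)+(1-\alpha)b=\beta-4c$, part (a) follows from Lemma~\ref{l:lower} after reducing $\cV$. Finally, the closed ball of radius $\zeta$ lies in the open ball of radius $2\zeta$. So the LDP implies
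\[
\limsup_{n\to\infty}\frac1n\log\overline V_n(g,\zeta)\le\liminf_{n\to\infty}\frac1n\log V_n(g,2\zeta),
\]
which gives (c).
\end{proof}

For fixed $n$, being high and being low are open conditions on $g$.

\section{Generic diffeomorphisms}\label{s:generic}

\begin{lemma}\label{l:baire}
In the setting of Proposition~\ref{p:gap}, let $1\le r\le\infty$, and let $\mathcal O\subset\cV$ be a $C^r$-open set in which the maps with a connection of cost $b$ are dense. Then the LDP holds only on a meager subset of $\mathcal O$.
\end{lemma}

\begin{proof}
Fix $n_0$. The maps with a high time $n\ge n_0$ form an open set, which is dense in $\mathcal O$ by (a). The maps with a low time $n\ge n_0$ also form an open set. It is dense by (b), because $g\circ\Phi_t\to g$ in $C^r$ as $t\to0$. Intersect over $n_0$ and apply (c).
\end{proof}

\begin{lemma}\label{l:periodize}
Let $g$ be a hyperbolic $C^r$ diffeomorphism, and suppose that $W^u(z)$ and $W^s(z)$ are not transverse at a point $z\in W^u(\Lambda)\cap W^s(\Lambda')$. Then $\Lambda\ne\Lambda'$. Moreover, given periodic orbits $P\subset\Lambda$ and $Q\subset\Lambda'$, an arbitrarily $C^r$-small perturbation creates a non-transverse intersection of $W^u(P)$ and $W^s(Q)$.
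\end{lemma}

\begin{proof}
The point $z$ is not chain recurrent. So $\Lambda\ne\Lambda'$, and $z$ has a neighborhood $B$ that each orbit meets at most once. The sets $W^u(P)\cap\Lambda$ and $W^s(Q)\cap\Lambda'$ are dense in $\Lambda$ and $\Lambda'$. Hence there are points $z_1\in W^u(P)$ and $z_2\in W^s(Q)$ arbitrarily near $z$, whose tangent spaces lie in hyperplanes $H_1$ and $H_2$ arbitrarily close to each other. Take a diffeomorphism $\Phi$ supported in $B$ and $C^r$ close to the identity that sends $(z_1,H_1)$ to $(z_2,H_2)$. The map $\Phi\circ g$ has the required intersection.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Strong transversality defines an open set of hyperbolic maps, on which the LDP holds by Theorem~A. The boundary of this set is nowhere dense. So let $\mathcal O$ be a nonempty open set of hyperbolic maps none of which satisfies strong transversality. It suffices to find a nonempty open subset of $\mathcal O$ in which the LDP holds only on a meager set.

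After reducing $\mathcal O$, we can choose one periodic orbit in each basic set, depending continuously on the map. By Lemma~\ref{l:periodize}, for a dense set of maps two of these orbits have a non-transverse heteroclinic intersection. There are finitely many pairs. So, after reducing $\mathcal O$ again, a fixed pair $(P,Q)$ has this property on a dense subset $\mathcal D$ of $\mathcal O$.

Choose $f\in\mathcal D$. Then $P$ is not a source and $Q$ is not a sink, and by (F2) we are in the setting of Sect.~\ref{s:transitions}. Apply Proposition~\ref{p:gap} with $b=\chi(Q)-\frac13\chi_{\min}$, computed for $f$. By Lemma~\ref{l:baire}, it remains to approximate each $g\in\mathcal D$ near $f$ by maps with a connection of cost $b$.

If $d=2$ and $r\ge2$, then $g$ itself has such a connection by Lemma~\ref{l:cost}(ii).

If $r=1$, we make three arbitrarily $C^1$-small perturbations. The first replaces $g$ by its linear part in small neighborhoods of the points of $Q_g$. It moves compact pieces of the invariant manifolds only slightly in the $C^1$ topology. So a second perturbation, as in Lemma~\ref{l:periodize}, restores the non-transverse intersection. Let $z'\in W^s_{\mathrm{loc}}(Q_g)$ be a forward iterate of the intersection point in the region where the map is affine. The third perturbation is supported in a very small wandering ball around $z'$, and sends a neighborhood of $z'$ in $W^u(P_g)$ into its tangent plane. Now Lemma~\ref{l:cost}(iii) applies.
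\end{proof}

\section{Generic families}\label{s:families}

We now prove the Main Theorem. To get high times at all parameters, we make a connection persist on small cubes of parameters. To get low times at all parameters, we use $N$ independent copies of the construction, with $N$ large.

\subsection{The models}\label{ss:models}
Start from the time-one map $f_0$ of a gradient-like Morse--Smale flow with one source and more than $N$ sinks. We take $f_0$ linear near each fixed point, with eigenvalues $2^{\pm1}$.

Let $D\subset\R^d$ be a convex body, and let $F$ be an orientation-preserving smooth embedding of $D$ into its interior. Identify $D$ affinely with a small neighborhood of a sink. By the disc theorem \cite[Chapter~8]{Hir76}, we can post-compose $f_0$ with a diffeomorphism supported in $\interior D$ so that it equals $F$ on $D$. This replaces the sink by the chain recurrent set of $F$, and does not change the rest of the chain recurrent set.

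We may further post-compose with any diffeomorphism compactly supported in the connected open set $\Sigma=\interior D\setminus F(D)$. This changes neither the map on $D$ nor the chain recurrent set. Inside $\Sigma$, it moves the unstable manifolds that come from outside $D$, and leaves the stable manifolds in place.

We carry out these operations at $N$ sinks, with the same $F$. The result is a hyperbolic map $f_*$ with disjoint trapping regions $D_1,\dots,D_N$. For each $i$ we specify periodic orbits $Q_i\subset D_i$ and $P_i\subset M\setminus\bigcup_jD_j$, a number $b<\chi(Q_i)$, and disjoint compact boxes $B_l\subset\Sigma$ indexed by $l\in\{0,1\}^k$. We also define a family $(f_a)$, which depends on a small $\eta>0$ and tends to the constant family $f_*$ as $\eta\to0$. We omit the index $i$ when working in one copy.

\subsubsection*{The case $d\ge3$}
Identify an $r$-jet at $a\in\I$ with the list of its partial derivatives, endowed with the maximum norm, and write $J_ap$ for the jet of a function $p$. By compactness there is a finite set $\cP$ of polynomials on $\R^k$, containing $0$, such that
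\begin{equation}\label{e:cover}
\text{for all $a\in\I$ and $\|\xi\|\le2$ there is $p\in\cP$ with }\|\xi+J_ap\|\le\tfrac14.
\end{equation}

Use coordinates $(x,y,z)\in\R\times\R\times\R^{d-2}$, and let $\sigma\ge8$ be large. Let $F$ be the product of the following maps.
\begin{itemize}
\item In $(x,z_1)$: a standard horseshoe map of a convex disc, with many legs crossing the rectangle $[-3,3]\times[-2,2]$. It is affine on the legs, with factors $\sigma^{\pm1}$, and its chain recurrent set consists of the horseshoe and a sink.
\item In $y$: an increasing embedding of $[-3,3]$ into its interior that equals $2y$ near $[-1,1]$, and whose other fixed points are two sinks.
\item In the remaining coordinates, if there are any: the contraction by $1/\sigma$ of $[-2,2]^{d-3}$.
\end{itemize}
We position the legs so that there are disjoint intervals
\[
I_p=[x_p-2/\sigma,x_p+2/\sigma]\subset(-1,1),\qquad p\in\cP,
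\]
such that near $H_p=I_p\times[-1,1]^{d-1}$,
\[
F(x,y,z)=(\sigma(x-x_p),\,2y,\,z_p+z/\sigma),\qquad\|z_p\|+1/\sigma<1.
\]
Let $Q$ be the fixed point in $H_0$. Its positive exponents are $\log\sigma$ and $\log2$. Put $b=\log\sigma+\frac12\log2$.

Let $P$ be a saddle of $f_0$ with one-dimensional unstable manifold, one branch of which enters $D$. It exists because $M$ is connected and $f_0$ has at least two sinks. In a gap between legs choose disjoint segments
\[
\gamma_l=[-2,2]\times\{0\}\times\{z^l\}\subset\Sigma,\qquad\|z^l\|<1,
\]
and let $B_l$ be small neighborhoods of them. By a diffeomorphism supported in $\Sigma$, we arrange that $W^u(P)$ contains every $\gamma_l$. This defines $f_*$. The map $f_a$ is $f_*$ followed, for each $p\in\cP$, by the translation $y\mapsto y+\eta p(a)$ near $F(H_p)$. These translations are cut off in disjoint neighborhoods that avoid the boxes $B_l$.

\subsubsection*{The case $d=2$, $k=r=1$}
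Let $F$ be a Plykin map of the disc \cite{Ply74}, whose chain recurrent set consists of a one-dimensional hyperbolic attractor and finitely many periodic sources. Apply the same gluing to $f_0^{-1}$, to replace the source of $f_0$ by a Plykin repeller. The unstable set of this repeller is open and dense, so it meets $\Sigma$. Let $P$ be a periodic orbit of the repeller, let $Q$ be one of the attractor, and put $b=\frac34\chi(Q)$.

Choose coordinates $(x,y)$ in each of two boxes $B_l\subset\Sigma$ such that $\{y=0\}$ is a piece of a stable leaf of the attractor. By a diffeomorphism supported in $\Sigma$, we arrange that the arc $\{y=x^2,\ |x|\le\frac12\}$ is a piece of an unstable leaf of the repeller. This defines $f_*$.

The attractor contains unstable arcs, and the repeller contains stable arcs. Moving the base points of our two leaves along such arcs, we obtain stable leaves $y=S_s(x)$ and unstable leaves $y=U_u(x)$, for small real $s$ and $u$. They depend continuously and strictly increasingly on $s$ and $u$, and $S_0=0$, $U_0(x)=x^2$. The leaves lying in $W^s(Q)$ and in $W^u(P)$ correspond to dense sets of values of $s$ and $u$. The map $f_a$ is $f_*$ followed by $(x,y)\mapsto(x,(1+\eta a)y)$ near these leaves, cut off inside the boxes.

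\subsubsection*{Choice of constants}
In both cases, the exponential growth rate of $Df_*$ on the chain recurrent set is bounded independently of $N$. By (F3), the same is true of the growth rate of $\|Df_*^n\|$ on $M$. So in an adapted metric we have $\|Df_*\|<\Gamma$, with $\Gamma$ independent of $N$. The exponents of $P_i$ and $Q_i$ can be taken independent of $i$ and $N$, and then so can $\kappa$, $\alpha$, $\beta$ and $c$. Fix $N$ with
\begin{equation}\label{e:N}
Nc>2k\log\Gamma.
\end{equation}
Apply Proposition~\ref{p:gap} to $f_*$ and to each triple $(D_i,P_i,Q_i)$. Denote the resulting objects by $\zeta_i$, $\Phi^i_t$ and $\overline V^i_n$, and speak of \emph{$i$-high} and \emph{$i$-low} times. Let $\cV$ be a common neighborhood. We take it so small that its elements are hyperbolic, have derivative of norm less than $\Gamma$, send each $D_i$ into its interior and away from the boxes, and satisfy the inequality on $b$ in Lemma~\ref{l:cost}(i) or (ii), according to the case.

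Next fix $\eta$ small. Finally let $\cU$ be a small neighborhood of $(f_a)$, consisting of families of maps in $\cV$.

\subsection{Connections at all parameters}

\begin{lemma}\label{l:jets}
If $\cU$ is small enough, then the following holds for every $C^\infty$ family $(g_a)\in\cU$, every copy, and every box $B_l$. There is a set $\cT$ of smooth functions on $\I$, bounded in $C^{r+1}$, such that:
\begin{enumerate}
\item For $\tau\in\cT$ and $a\in\I$, some arc of $W^u(P_{g_a})$ in $B_l$, translated by $\tau(a)$ in the $y$ direction, meets $W^s(Q_{g_a})$. If $d=2$, the intersection is a tangency.
\item For every $a_0\in\I$, we have $\inf_{\tau\in\cT}\|J_{a_0}\tau\|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof for $d=2$]
Let $U_{u,a}$ and $S_{s,a}$ be the continuations of the leaves, and put
\[
\tau_{u,s}(a)=-\min_{|x|\le1/2}\bigl(U_{u,a}(x)-S_{s,a}(x)\bigr).
\]
For small $u$ and $s$ the minimum is interior and nondegenerate. By (F4), the functions $\tau_{u,s}$ are smooth, are bounded in $C^2$, and depend continuously on $(u,s)$ in the $C^1$ norm. Let $\cT$ consist of those for which the two leaves lie in $W^u(P)$ and $W^s(Q)$. Then (1) holds. For (2), it suffices to find any pair $(u,s)$ with $\tau_{u,s}(a_0)=\tau'_{u,s}(a_0)=0$.

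Before choosing $\eta$, fix a small $u_1>0$ and a much smaller $s_1>0$. The function $\tau_{u,s}(a_0)$ is strictly decreasing in $u$, and for $|s|\le s_1$ it has opposite signs at $u=\pm u_1$. So it has a unique zero $u(s)$, which is continuous in $s$.

For the family $(f_a)$ we have $U_{u,a}=(1+\eta a)U_u$ and $S_{s,a}=S_s$. Denoting the minimum point by $x_*$, we get
\[
\tau'_{u(s),s}(a_0)=-\eta U_{u(s)}(x_*)=-\frac{\eta S_s(x_*)}{1+\eta a_0}.
\]
This has opposite signs at $s=\pm s_1$, uniformly in $a_0$. By (F4) these signs persist throughout a small $\cU$. The intermediate value theorem gives the required pair.
\end{proof}

\begin{proof}[Proof for $d\ge3$]
Near $H_p$ we can write
\[
g_a(x,y,z)=(\sigma(x-x_p),\,2y+\eta p(a),\,z_p+z/\sigma)+e_a(x,y,z).
\]
The continuation of $\gamma_l$ contains a graph $(y,z)=(w^y_a(x),w^z_a(x))$ over $[-1,1]$. By reducing $\cU$, we make $e_a$ and $w_a-(0,z^l)$ as small as we wish, together with their derivatives of order at most $r$ in $a$ and at most $r+1$ in space.

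\smallskip\noindent\emph{Definition of $\cT$.}
Given $\omega=(\omega_j)_{j\ge0}\in\cP^{\mathbb N}$, we look for a $g_a$-orbit $q_j=(x_j,y_j,z_j)\in H_{\omega_j}$ with $z_0=w^z_a(x_0)$. The equations can be written as
\begin{equation}\label{e:bvp}
\begin{aligned}
x_j&=x_{\omega_j}+\sigma^{-1}\bigl(x_{j+1}-e^x_a(q_j)\bigr),\\
y_j&=\tfrac12\bigl(y_{j+1}-\eta\omega_j(a)-e^y_a(q_j)\bigr),\\
z_{j+1}&=z_{\omega_j}+\sigma^{-1}z_j+e^z_a(q_j),\qquad z_0=w^z_a(x_0).
\end{aligned}
\end{equation}
The right-hand side is a contraction of $\prod_jH_{\omega_j}$ in the supremum norm. So there is a unique solution $(q_j(a))$. It is smooth in $a$, with derivatives of each order bounded uniformly in $j$ and $\omega$. Put
\[
\tau_\omega(a)=y_0(a)-w^y_a(x_0(a)).
\]
These functions are bounded in $C^{r+1}$ and depend continuously on $\omega$ in $C^0$, hence also in $C^r$.

Let $\cT$ consist of those $\tau_\omega$ for which $\omega$ is eventually $0$. For such $\omega$ we have $q_0(a)\in W^s(Q_{g_a})$, which gives (1). These sequences are dense in $\cP^{\mathbb N}$. So for (2) it suffices to find any $\omega$ with $J_{a_0}\tau_\omega=0$.

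\smallskip\noindent\emph{A blender in the space of jets.}
The family acts on $r$-jets at $a_0$ by
\[
\hat g(J_{a_0}q)=J_{a_0}\bigl(a\mapsto g_a(q(a))\bigr).
\]
Write jets as $(X,Y,Z)$, and regard $x_p$ and $z_p$ as constant jets. On the set
\[
\hat H_p=\{\|X-x_p\|\le2/\sigma,\ \|Y\|\le1,\ \|Z\|\le1\},
\]
the map $\hat g$ is $\theta$-close in $C^1$ to
\[
(X,Y,Z)\mapsto\bigl(\sigma(X-x_p),\,2Y+\eta J_{a_0}p,\,z_p+Z/\sigma\bigr).
\]
Here $\theta$ is as small as we wish compared with $\eta$, uniformly in $a_0$.

Consider graphs $(Y,Z)=(W^Y(X),W^Z(X))$ over $\{\|X\|\le1\}$. Call such a graph \emph{good} if its Lipschitz constant is at most $\eta/8$, $\|W^Y(0)\|\le\eta$ and $\|W^Z\|\le1$. The jets of the families of points on the graph of $w_a$ form a good graph $W_0$.

Given a good graph, use \eqref{e:cover} to choose $p$ with $\|2W^Y(0)+\eta J_{a_0}p\|\le\eta/4$. The image under $\hat g$ of the part of the graph in $\hat H_p$ contains a graph over $\{\|X\|\le1\}$. The Lipschitz constant of this new graph is at most
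\[
\frac{\eta/4+O(\theta)}{\sigma-O(\theta)}\le\frac\eta8.
\]
Its $Y$ component has norm at most $\eta/4+\eta/4+\theta\le\eta$, and its $Z$ component has norm at most $1$. So the new graph is good.

Repeating this step and intersecting nested compact sets, we find a sequence $\omega$ and a point of $W_0$ whose $j$-th iterate under $\hat g$ lies in $\hat H_{\omega_j}$ for all $j$. This orbit is a bounded solution of the system obtained by taking $r$-jets in \eqref{e:bvp}.

That solution must be $(J_{a_0}q_j)$. Indeed, the terms of order $0$ agree by uniqueness for \eqref{e:bvp}. At each higher order, once the lower orders are known, the unknowns form the fixed point of an affine contraction of $\ell^\infty$. Therefore $J_{a_0}q_0\in W_0$, that is, $J_{a_0}\tau_\omega=0$.
\end{proof}

\begin{prop}\label{p:all}
For a dense set of families $(g_a)\in\cU$, the map $g_a$ has a connection of cost $b$ from $P_i$ to $Q_i$ for every $i$ and every $a\in\I$.
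\end{prop}

\begin{proof}
We may start from a $C^\infty$ family, and treat each copy separately. Divide $\I$ into equal cubes of small side $\varrho$, and color them with $l\in\{0,1\}^k$ according to the parities of their positions. Cubes of the same color remain disjoint when they are enlarged by the factor $3/2$.

Consider a cube of color $l$. Apply Lemma~\ref{l:jets} to the box $B_l$, with $a_0$ the center of the cube. By Taylor's formula, there is $\tau\in\cT$ such that on the enlarged cube
\[
|\partial^m\tau|\le C\varrho^{r+1-|m|}\qquad\text{for all multi-indices with }|m|\le r,
\]
where $C$ does not depend on $\varrho$. Multiply $\tau$ by a bump function at scale $\varrho$ that equals $1$ on the cube and is supported in the enlarged cube. Summing over the cubes of color $l$, we obtain a function $\tau^l$ with $\|\tau^l\|_{C^r}=O(\varrho)$.

Let $\Psi^l_t$ be the flow of a vector field that is supported in $B_l$ and equals $\partial_y$ near the unstable arcs of Sect.~\ref{ss:models}. Let $g'_a$ be $g_a$ followed by all the maps $\Psi^l_{\tau^l(a)}$. Then $(g'_a)\to(g_a)$ as $\varrho\to0$.

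An orbit can meet the boxes only at the moment it enters $D$. So the perturbation translates the unstable arcs in $B_l$ by $\tau^l(a)$, and it does not change the forward orbit of any point of $D$. Every parameter belongs to some cube. Hence Lemma~\ref{l:jets}(1) and Lemma~\ref{l:cost}(i) or (ii) give the connection.
\end{proof}

\subsection{Low times at all parameters}

\begin{prop}\label{p:low}
Let $n_0\ge1$. For a dense set of families $(g_a)\in\cU$ there is $n\ge n_0$ such that, for every $a\in\I$, the time $n$ is $i$-low for $g_a$ for some $i$.
\end{prop}

\begin{proof}
Given $(g_a)\in\cU$, let $t=(t_1,\dots,t_N)$ range over a product of arbitrarily small balls, and put
\[
g_{a,t}=g_a\circ\Phi^1_{t_1}\circ\dots\circ\Phi^N_{t_N}.
\]
An orbit counted in $\overline V^i_n(g_{a,t},3\zeta_i)$ enters $D_i$. So it never meets the other trapping regions, and it is an orbit of $g_a\circ\Phi^i_{t_i}$. By Proposition~\ref{p:gap}(b), for fixed $a$ the set of $t$ such that
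\begin{equation}\label{e:allbad}
\overline V^i_n(g_{a,t},3\zeta_i)\ge e^{-n(\beta-2c)}\qquad\text{for all }i=1,\dots,N
\end{equation}
has measure $O(e^{-Ncn})$.

Take a $\Gamma^{-2n}$-dense subset of $\I$ with $O(\Gamma^{2kn})$ points. By \eqref{e:N}, for large $n$ there is $t$ such that \eqref{e:allbad} fails at each of these points. If $|a-a'|\le\Gamma^{-2n}$, then the orbits of a point under $g_{a,t}$ and $g_{a',t}$ stay within $O(\Gamma^{-n})$ of each other up to time $n$. Hence, for large $n$,
\[
\overline V^i_n(g_{a,t},2\zeta_i)\le\overline V^i_n(g_{a',t},3\zeta_i).
\]
So the family $(g_{a,t})_a$ has the required property.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of the Main Theorem]
For $n_0\ge1$, let $\cU_{n_0}$ be the set of families $(g_a)\in\cU$ such that, for every $a\in\I$:
\begin{itemize}
\item for every $i$, the map $g_a$ has an $i$-high time $n\ge n_0$;
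\item for some $i$, the map $g_a$ has an $i$-low time $n\ge n_0$.
\end{itemize}
Since $\I$ is compact, each of the two conditions defines an open set of families. The first set is dense by Propositions~\ref{p:all} and~\ref{p:gap}(a), and the second is dense by Proposition~\ref{p:low}. So $\mathcal R=\bigcap_{n_0}\cU_{n_0}$ is residual in $\cU$.

Let $(g_a)\in\mathcal R$ and $a\in\I$. For some $i$, the map $g_a$ has infinitely many $i$-low times. It also has infinitely many $i$-high times. By Proposition~\ref{p:gap}(c), it does not satisfy the LDP.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\mathcal O$ be a small $C^1$ neighborhood of the map $f_a$ of Sect.~\ref{ss:models} with $a=0$.

If $d=2$, take a leaf $U_u$ with $u<0$ small. Near $x=0$ it crosses $S_0$ downward and then upward, within the region foliated by the leaves $S_s$. This persists throughout $\mathcal O$. A curve transverse to all these leaves would cross them monotonically. So no map in $\mathcal O$ satisfies strong transversality, and Theorem~B applies.

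If $d\ge3$, run the argument with good graphs for jets of order $0$. It then uses only $C^1$ closeness. It shows that for every $g\in\mathcal O$ some point of $W^u(P_g)$ stays in $\bigcup_pH_p$ forever, and so lies in the stable set of the basic set containing $Q_g$. The unstable and stable manifolds through this point have dimensions $1$ and $d-2$, so they are not transverse. By Lemmas~\ref{l:periodize} and~\ref{l:cost}(i), the maps with a connection of cost $b$ are $C^r$-dense among the $C^r$ maps in $\mathcal O$. Now apply Lemma~\ref{l:baire}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS99} V.~Baladi, C.~Bonatti and B.~Schmitt. Abnormal escape rates from nonuniformly hyperbolic sets. \emph{Ergodic Theory Dynam. Systems} 19 (1999).

\bibitem{Ber16} P.~Berger. Generic family with robustly infinitely many sinks. \emph{Invent. Math.} 205 (2016).

\bibitem{Ber17} P.~Berger. Emergence and non-typicality of the finiteness of the attractors in many topologies. \emph{Proc. Steklov Inst. Math.} 297 (2017); arXiv:1609.08803.

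\bibitem{BCP17} P.~Berger, S.~Crovisier and E.~Pujals. Iterated functions systems, blenders, and parablenders. In \emph{Recent developments in fractals and related fields}, Birkh\"auser, 2017.

\bibitem{BD96} C.~Bonatti and L.~J. D\'\i az. Persistent nonhyperbolic transitive diffeomorphisms. \emph{Ann. of Math.} 143 (1996).

\bibitem{BR75} R.~Bowen and D.~Ruelle. The ergodic theory of Axiom A flows. \emph{Invent. Math.} 29 (1975).

\bibitem{CRT19} Y.~M. Chung, J.~Rivera-Letelier and H.~Takahasi. Large deviation principle in one-dimensional dynamics. \emph{Invent. Math.} 218 (2019); arXiv:1610.00822.

\bibitem{Hir76} M.~W. Hirsch. \emph{Differential topology}. Springer, 1976.

\bibitem{HSY92} B.~Hunt, T.~Sauer and J.~Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{Kat80} A.~Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. \emph{Publ. Math. IH\'ES} 51 (1980).

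\bibitem{Kif90} Y.~Kifer. Large deviations in dynamical systems and stochastic processes. \emph{Trans. Amer. Math. Soc.} 321 (1990).

\bibitem{Man77} R.~Ma\~n\'e. Characterizations of AS diffeomorphisms. In \emph{Geometry and topology}, Lecture Notes in Math. 597, Springer, 1977.

\bibitem{Man88} R.~Ma\~n\'e. A proof of the $C^1$ stability conjecture. \emph{Publ. Math. IH\'ES} 66 (1988).

\bibitem{OP89} S.~Orey and S.~Pelikan. Deviations of trajectory averages and the defect in Pesin's formula for Anosov diffeomorphisms. \emph{Trans. Amer. Math. Soc.} 315 (1989).

\bibitem{Ply74} R.~V. Plykin. Sources and sinks of A-diffeomorphisms of surfaces. \emph{Math. USSR Sbornik} 23 (1974).

\bibitem{Rob76} C.~Robinson. Structural stability of $C^1$ diffeomorphisms. \emph{J. Differential Equations} 22 (1976).

\bibitem{Rob77} C.~Robinson. Stability theorems and hyperbolicity in dynamical systems. \emph{Rocky Mountain J. Math.} 7 (1977).

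\bibitem{Shu87} M.~Shub. \emph{Global stability of dynamical systems}. Springer, 1987.

\bibitem{Sma66} S.~Smale. Structurally stable systems are not dense. \emph{Amer. J. Math.} 88 (1966).

\bibitem{Tak84} Y.~Takahashi. Entropy functional (free energy) for dynamical systems and their random perturbations. In \emph{Stochastic analysis (Katata/Kyoto, 1982)}, North-Holland, 1984.

\bibitem{TT19} H.~Takahasi and M.~Tsujii. Existence of large deviations rate function for any $S$-unimodal map. arXiv:1908.07716.

\bibitem{Wal82} P.~Walters. \emph{An introduction to ergodic theory}. Springer, 1982.

\bibitem{Wil70} R.~F. Williams. The ``DA'' maps of Smale and structural stability. In \emph{Global analysis}, Proc. Sympos. Pure Math. XIV, Amer. Math. Soc., 1970.

\bibitem{You90} L.-S. Young. Large deviations in dynamical systems. \emph{Trans. Amer. Math. Soc.} 318 (1990).

\bibitem{Inf26} \emph{$C^\infty$-Kolmogorov typicality of maps exhibiting infinitely many sinks}. Preprint, arXiv:2612.43810.

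\bibitem{Ann26} \emph{Research announcement: Smale's density conjecture for closed surfaces}. Preprint, arXiv:2612.38885.

\end{thebibliography}

\end{document}
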